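\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\dirac}{\mbox{$\not\negthinspace\partial$}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\SR}[2]{{}^{#1}\!SR^{#2}}
\newcommand{\pair}[2]{\langle\!\langle\,#1,\,#2\,\rangle\!\rangle}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cl}{\mathbb{C}l}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Thom}{Thom}
\DeclareMathOperator{\Bott}{Bott}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Spinc}{Spin^{c}}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
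\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{Clifford Bimodules and Dirac Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Landweber's theorem that induction between the twisted representation groups of the Lie supergroups $\Pi(T^{*}H)$ and $\Pi(T^{*}G)$ corresponds, under the Thom isomorphisms, to Dirac induction from $H$ to $G$. A supermodule for $\Pi(T^{*}H)$ in degree $\dim G$ is a bimodule over the Clifford algebras of $\h$ and $\g$. Its vectors that supercommute with $\h$ form the fiber of a homogeneous Clifford bundle on $G/H$, and we show that the induced class is the index of the Dirac operator on this bundle. This holds for every closed subgroup $H$, and Landweber's theorem is a special case. The proof uses neither the theory of elliptic operators nor the theory of highest weights.
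\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group and $H$ a closed connected subgroup of the same rank. Dirac induction sends a projective representation $U$ of $H$, with suitable cocycle, to the equivariant index of the Dirac operator $\dirac^{G/H}_{U}$ with coefficients in $U$. In \cite{L}, Landweber found an algebraic description of this map. An invariant inner product $b$ on $\g$ twists the representation theory of the parity reversed cotangent bundles $\Pi(T^{*}H)$ and $\Pi(T^{*}G)$, and it determines an inclusion $j$ of the first of these supergroups in the second. The adjoint of restriction along $j$ is an induction map $j_{*}$, whose values are a priori infinite sums of irreducibles. The main theorem of that paper \cite[Theorem 12]{L} asserts that the sums are finite and that
\begin{equation}\label{eq:intro}
(\Thom_{G})^{-1}\,j_{*}\,\Bott\,\Thom_{H}[U]=\Index_{G}\dirac^{G/H}_{U}.
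\end{equation}
Here the Thom isomorphisms pass from each group to its supergroup, and the periodicity map $\Bott$ raises the degree from $\dim H$ to $\dim G$.

The proof in \cite{L} has four stages. The Thom isomorphisms are obtained by untwisting semi-direct products of Clifford algebras with enveloping and convolution algebras. The restriction map $j^{*}$ is then carried through both Thom isomorphisms and periodicity. The resulting formula is transposed to one for $j_{*}$. Finally, that formula is compared with Bott's theorem \cite{B} on homogeneous elliptic operators, and finiteness comes from the Fredholm property. Bott's theorem is also the basis for the treatments of Dirac induction by Landweber in \cite{L0} and, with general twistings, by Landweber and Sjamaar in \cite{LS}. We know of no other proof of (\ref{eq:intro}).

In this paper one construction replaces the first three stages. A supermodule $M$ for $\Pi(T^{*}H)$ in degree $\dim G$ has a left action of $\Cl(\h)$ and a right action of $\Cl(\g)$. Let $Z(M)$ be the space of vectors in $M$ that supercommute with $\h$. The orthogonal complement $\p$ of $\h$ still acts on $Z(M)$ from the right, so $Z(M)$ is the fiber of a Clifford bundle on $G/H$, with a Dirac operator $\dirac_{Z(M)}$. On the other hand, $\Thom_{G}V=V\otimes\Cl(\g)$ is free as a right module, and evaluation at $1$ identifies maps $j^{*}\Thom_{G}V\to M$ with equivariant maps $V\to Z(M)$. This leads in Theorem \ref{general} to
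\begin{equation}\label{eq:intro-general}
j_{*}[M]=\Thom_{G}\bigl(\Index_{G}\dirac_{Z(M)}\bigr).
\end{equation}
No spin module, periodicity map, or Thom isomorphism for $H$ enters into (\ref{eq:intro-general}), and it holds for all closed subgroups. We obtain (\ref{eq:intro}) in Theorem \ref{main} by computing $Z(M)$ for $M=\Bott\Thom_{H}U$. In the fourth stage, we replace the Fredholm property by an inequality for matrices.

Several ingredients are classical. The use of Clifford modules for degree shifts and Thom classes comes from Atiyah, Bott, and Shapiro \cite{ABS}. That a bimodule over a single Clifford algebra is recovered from its supercenter belongs to the theory of graded central simple algebras (see Wall \cite{W}). The count of multiplicities in Proposition \ref{index} is Bott's argument, as presented in \cite{L0}. Comparing the square of a Dirac operator with a Casimir operator is an idea of Parthasarathy \cite{P}, developed by Kostant \cite{K}; we need only a crude bound of G\aa rding type in place of their exact formulas. Our contribution is to take the supercenter relative to the subalgebra $\h$, and to derive (\ref{eq:intro-general}) from it. For a different link between the Thom isomorphism and Dirac induction, through families of Dirac operators, see Freed, Hopkins, and Teleman \cite[\S 1]{FHT}.

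Section \ref{twisted} recalls the definitions needed to state the theorem. Section \ref{thom} introduces $Z(M)$ and deduces the Thom isomorphism, Section \ref{operators} computes the index, and Section \ref{induction} combines the two. We take definitions, but no results, from \cite{L}. We assume the basic facts about Clifford algebras and spin groups in \cite[Chapter I]{LM}. From the theory of compact Lie groups we use averaging, Schur's lemma, the orthonormality of irreducible characters, and the Peter--Weyl theorem in the following form: in a continuous representation on a Fr\'echet space, the finite dimensional subrepresentations span a dense subspace (see \cite[Chapters II and III]{BtD}).

\section{Twisted representation rings}
\label{twisted}

Throughout, $G$ is a compact Lie group with an invariant inner product $b$ on $\g$, which we use to identify $\g^{*}$ with $\g$. We assume that $\Ad(G)\subset\SO(\g)$, as holds when $G$ is connected. Let $i:H\hookrightarrow G$ be a closed subgroup, write $\g=\h\oplus\p$ orthogonally, and put $d=\dim H$ and $n=\dim G$. Fix an orthonormal basis $e_{1},\ldots,e_{n}$ of $\g$ whose first $d$ vectors span $\h$. Modules are complex and finite dimensional. For a super vector space $M=M_{0}\oplus M_{1}$, we write $\epsilon$ for the grading involution and $\sdim M=\dim M_{0}-\dim M_{1}$.

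\subsection{Twistings of Lie groups}

The complex Clifford algebra $\Cl(\g)$ has relations $x^{2}=-b(x,x)$. Its even part contains the group $\Spinc(\g)$, a central extension of $\SO(\g)$ by the unit scalars, in which $s$ covers the rotation $x\mapsto sxs^{-1}$.

A \emph{twisting} $\sigma$ of $G$ is a central extension $1\to S^{1}\to G^{\sigma}\to G\to1$ of Lie groups. A $\sigma$-twisted representation is a representation of $G^{\sigma}$ in which $z\in S^{1}$ acts as the scalar $z$. We write $\SR{\sigma}{}(G)$ for their Grothendieck group, in which a graded representation $V$ stands for $[V_{0}]-[V_{1}]$. Pulling back $\Spinc(\g)$ along $\Ad$ gives a twisting $\tau_{G}$.

We fix an arbitrary twisting $\sigma$, and let $H^{\sigma}\subset G^{\sigma}$ be the preimage of $H$. The twisting $\sigma-\tau_{G}$ is the compact group
$$\Gh=\bigl\{(g,s)\in G^{\sigma}\times\Spinc(\g): s\text{ covers }\Ad_{g}\bigr\}\big/\bigl\{(z,z):z\in S^{1}\bigr\},$$
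with central circle $z\mapsto[z,1]$. Let $\Hh\subset\Gh$ be the preimage of $H$, so that $\Gh/\Hh=G/H$.

\subsection{Twistings of Lie supergroups}

In a $b$-twisted representation of $\Pi(T^{*}H)$ the odd generators satisfy the Clifford relations, and a degree shift adds further Clifford generators. Written out, the definitions of \cite[\S\S 3--6]{L} are as follows. They apply in particular to $H=G$.

\begin{definition}
A \emph{supermodule of degree $q$} for $\Pi(T^{*}H)$, with twisting $b+\sigma$, is a graded left $\Cl(\h)$-module $M$ together with
\begin{itemize}
\item a twisted representation of $H^{\sigma}$ by even operators, such that $h(xm)=(\Ad_{h}x)(hm)$ for $x\in\h$;
\item odd operators $f_{1},\ldots,f_{q}$ of square $1$, which anticommute with one another and with $\h$, and commute with $H^{\sigma}$.
\end{itemize}
The parity reversal $\Pi M$ has the same operators and the opposite grading. The space $\Hom(N,M)$ of linear maps commuting with these operators is graded, with $\Hom(N,M)_{1}=\Hom(N,\Pi M)_{0}$. Isomorphisms are required to be even. The group $\SR{b+\sigma}{q}(\Pi(T^{*}H))$ is the Grothendieck group of supermodules, modulo the classes of those with $M\cong\Pi M$.
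\end{definition}

The operators $f_{k}\epsilon$ have square $-1$, anticommute with one another, and commute with both $\Cl(\h)$ and $H^{\sigma}$. So in degree $n$ the rule
\begin{equation}\label{eq:right}
me_{k}:=f_{k}\,\epsilon(m),\qquad\text{or equivalently}\qquad f_{k}m=\epsilon(m)\,e_{k},
\end{equation}
lets us regard a supermodule as a graded $\Cl(\h)$-$\Cl(\g)$-bimodule on which $H^{\sigma}$ acts by right linear maps. In degree $d$ it gives a $\Cl(\h)$-$\Cl(\h)$-bimodule.

The operators $\epsilon$ and $f_{k}$ generate a finite group. This group commutes with $H^{\sigma}$, and both normalize the image of $\Pin(\h)$ acting on the left, so the three together generate a compact group. We give each supermodule a Hermitian inner product invariant under that group. It follows that supermodules are completely reducible. Moreover $M_{0}\perp M_{1}$, and each $f_{k}\epsilon$ is skew-adjoint, being unitary of square $-1$. Thus, in degree $n$, right multiplication by $\g$ is skew-adjoint and right multiplication by $\Spinc(\g)$ is unitary.

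\subsection{Restriction and induction}

By complete reducibility, $\SR{b+\sigma}{q}(\Pi(T^{*}H))$ has a basis containing one class from each pair of non-isomorphic irreducibles $N,\Pi N$. This basis is orthonormal for the symmetric pairing $\pair{N}{M}=\sdim\Hom(N,M)$. A supermodule $N$ for $\Pi(T^{*}G)$ restricts to a supermodule $j^{*}N$ of the same degree for $\Pi(T^{*}H)$.

\begin{definition}[{\cite[\S 7.2]{L}}]
The class \emph{induced} by a supermodule $M$ of degree $n$ for $\Pi(T^{*}H)$ is the formal sum
\begin{equation}\label{eq:push}
j_{*}[M]:={\sum}_{N}\pair{j^{*}N}{M}\,[N],
\end{equation}
where $[N]$ runs over such a basis of $\SR{b+\sigma}{n}(\Pi(T^{*}G))$.
\end{definition}

\section{The Thom isomorphism}
\label{thom}

The Thom map of \cite[\S 6]{L} sends an ungraded $(\sigma-\tau_{G})$-twisted representation $V$ to the supermodule $\Thom_{G}V=V\otimes\Cl(\g)$ of degree $n$ for $\Pi(T^{*}G)$. The grading and the bimodule structure are those of $\Cl(\g)$, and $g\in G^{\sigma}$ acts by
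\begin{equation}\label{eq:thom}
g(v\otimes\omega)=[g,s]v\otimes s\omega,
\end{equation}
which does not depend on the choice of $s$ covering $\Ad_{g}$. The following space describes the maps out of this supermodule.

\begin{definition}
The \emph{relative center} of a supermodule $M$ of degree $n$ for $\Pi(T^{*}H)$ is the graded subspace
\begin{align*}
Z(M)&:=\{m\in M: xm=\epsilon(m)\,x\text{ for all }x\in\h\}\\
&\phantom{:}=\{m\in M: e_{k}m=f_{k}m\text{ for }1\le k\le d\}.
\end{align*}
\end{definition}

\begin{lemma}\label{center}
The formulas
$$[h,s]\cdot m=(hm)\,s^{-1},\qquad c(y)\,m=my\quad(y\in\p)$$
define an even, unitary, twisted representation of $\Hh$ on $Z(M)$, and odd skew-adjoint operators $c(y)$ on $Z(M)$. They satisfy
\begin{equation}\label{eq:clifford}
c(y)^{2}=-b(y,y),\qquad a\,c(y)\,a^{-1}=c(\Ad_{a}y)\quad(a\in\Hh).
\end{equation}
\end{lemma}

\begin{proof}
On all of $M$ these formulas define operators with the stated properties, the last because $ys^{-1}=s^{-1}\Ad_{h}y$. We check that they preserve $Z(M)$. Let $m\in Z(M)$ and $x\in\h$, and put $x'=\Ad_{h}^{-1}x=s^{-1}xs\in\h$. Since $s$ is even and $x$ anticommutes with $y$,
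\begin{gather*}
x\,(hm)\,s^{-1}=h(x'm)\,s^{-1}=\epsilon(hm)\,x's^{-1}=\epsilon\bigl((hm)\,s^{-1}\bigr)\,x,\\
x\,my=\epsilon(m)\,xy=-\epsilon(m)\,yx=\epsilon(my)\,x.\qedhere
\end{gather*}
\end{proof}

\begin{lemma}\label{adjoint}
Restriction to $V\otimes1$ is an isomorphism of super vector spaces
$$\Hom(j^{*}\Thom_{G}V,\,M)\cong\Hom_{\Hh}\bigl(V,Z(M)\bigr).$$
\end{lemma}

\begin{proof}
The even right linear maps $V\otimes\Cl(\g)\to M$ are the maps $v\otimes\omega\mapsto\phi(v)\,\omega$, with $\phi:V\to M_{0}$ linear. Such a map commutes with the left action of $\h$ if and only if $x\phi(v)=\phi(v)x$ for all $x\in\h$ and $v\in V$, which says that $\phi$ takes values in $Z(M)_{0}$. By (\ref{eq:thom}), it commutes with $H^{\sigma}$ if and only if $\phi([h,s]v)\,s=h\phi(v)$, which says that $\phi$ is $\Hh$-equivariant.

For the odd maps, apply this to $\Pi M$. Reversing the grading changes neither the equations $e_{k}m=f_{k}m$ nor, by (\ref{eq:right}), the right action of even elements. So $Z(\Pi M)_{0}=Z(M)_{1}$ as representations of $\Hh$.
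\end{proof}

The case $H=G$ already gives the Thom isomorphism.

\begin{proposition}[Thom Isomorphism]\label{thom-iso}
As $V$ runs over the irreducible $(\sigma-\tau_{G})$-twisted representations, the classes $[\Thom_{G}V]$ form a basis of irreducibles for $\SR{b+\sigma}{n}(\Pi(T^{*}G))$. Hence
$$\Thom_{G}:\SR{\sigma-\tau_{G}}{}(G)\xrightarrow{\ \cong\ }\SR{b+\sigma}{n}\bigl(\Pi(T^{*}G)\bigr).$$
\end{proposition}

\begin{proof}
Take $H=G$, and let $N$ be a supermodule of degree $n$. The $n$ operators $e_{k}^{-1}f_{k}$ are commuting involutions with common fixed space $Z(N)$. The invertible operator $f_{l}$ anticommutes with the $l$th involution and commutes with the others. All $2^{n}$ joint eigenspaces therefore have the same dimension, and $\dim N=2^{n}\dim Z(N)$. In particular, the evident inclusion of $V\otimes1$ in $Z(\Thom_{G}V)$ is an equality for every $V$:
\begin{equation}\label{eq:center-thom}
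Z(\Thom_{G}V)=V\otimes1.
\end{equation}
This space is even, and $\Gh$ acts on it as on $V$. By Lemma \ref{adjoint}, the space $\Hom(\Thom_{G}V',\Thom_{G}V)$ is thus $\Hom_{\Gh}(V',V)$, with no odd part. By complete reducibility, the supermodules $\Thom_{G}V$ and $\Pi\Thom_{G}V$, for $V$ irreducible, are irreducible and pairwise non-isomorphic. There are no others: if $N$ is irreducible then $Z(N)\neq0$, so Lemma \ref{adjoint} gives a nonzero even map from one of the $\Thom_{G}V$ to $N$ or to $\Pi N$.
\end{proof}

\section{Homogeneous Dirac operators}
\label{operators}

An $\Ad$-invariant complement to the central line identifies the Lie algebras of $\Gh$ and $\Hh$ with $\R e_{0}\oplus\g$ and $\R e_{0}\oplus\h$. We extend $b$ invariantly by making $e_{0}$ a unit vector orthogonal to $\g$.

Let $E$ be a graded unitary twisted representation of $\Hh$, with odd skew-adjoint operators $c(y)$, linear in $y\in\p$, that satisfy (\ref{eq:clifford}). Then $\Gh\times_{\Hh}E$ is a Clifford bundle on $G/H$. Its space of smooth sections is
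$$\Gamma=\Gamma_{0}\oplus\Gamma_{1}=\bigl\{F\in C^{\infty}(\Gh,E):F(ga)=a^{-1}F(g)\text{ for }a\in\Hh\bigr\},$$
on which $\Gh$ acts by left translation. Write $c_{k}=c(e_{k})$, and let $R_{k}$ be the left invariant vector field given by $e_{k}$. By (\ref{eq:clifford}), the operator $\sum_{k>d}c_{k}R_{k}$ preserves $\Gamma$. It is formally self-adjoint, since $c_{k}$ and $R_{k}$ commute and are both skew-adjoint.

By a \emph{Dirac operator} $\dirac_{E}:\Gamma_{0}\to\Gamma_{1}$ we mean any invariant first order differential operator whose symbol is Clifford multiplication. This includes the Riemannian Dirac operator and Kostant's cubic operator. Such an operator differs from $\sum_{k>d}c_{k}R_{k}$ by an invariant bundle map. So $\dirac_{E}$ and its formal adjoint are the two components of
$$D={\sum}_{k>d}\,c_{k}R_{k}+Q:\Gamma\to\Gamma,$$
for some odd, self-adjoint, $\Hh$-equivariant endomorphism $Q$ of $E$. As usual,
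$$\Index_{G}\dirac_{E}:=[\Ker\dirac_{E}]-[\Ker\dirac_{E}^{\,*}]=[(\Ker D)_{0}]-[(\Ker D)_{1}].$$

Let $(V,\pi)$ be an irreducible unitary representation of $\Gh$, and put $\pi_{k}=\pi(e_{k})$. Evaluation at the identity gives the Frobenius isomorphism
$$\Hom_{\Gh}(V,\Gamma)\cong\Hom_{\Hh}(V,E),$$
whose inverse assigns to $\phi$ and $v$ the section $g\mapsto\phi(g^{-1}v)$. Differentiating this section, we find that $D$ acts on $\Hom_{\Hh}(V,E)$ by
$$D_{V}\phi=Q\phi-T\phi,\qquad\text{where}\quad T\phi={\sum}_{k>d}\,c_{k}\,\phi\,\pi_{k}.$$
Both $T$ and $D_{V}$ are odd and self-adjoint for the Hilbert--Schmidt inner product, and
\begin{equation}\label{eq:kernel}
\Hom_{\Gh}(V,\Ker D)\cong\Ker D_{V}.
\end{equation}

\begin{lemma}\label{finite}
Up to isomorphism, only finitely many $V$ have $\Ker D_{V}\neq0$.
\end{lemma}

\begin{proof}
By Schur's lemma, the Casimir operator $-\sum_{k=0}^{n}\pi_{k}^{2}$ is a scalar $\lambda^{2}$, with $\lambda\geq0$. Its summands are nonnegative and it can be computed in any orthonormal basis, so $\|\pi(X)\|\le\lambda|X|$ for all $X$ in the Lie algebra. Let $\Omega$ be the Casimir operator of $\Hh$ on $E$, so that $-\sum_{k=0}^{d}\phi\,\pi_{k}^{2}=\Omega\phi$ for equivariant $\phi$. The Clifford relations give
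$$T^{2}\phi=\sum_{k,l>d}c_{k}c_{l}\,\phi\,\pi_{l}\pi_{k}
=\lambda^{2}\phi-\Omega\phi-\sum_{d<k<l}c_{k}c_{l}\,\phi\,\pi\bigl([e_{k},e_{l}]\bigr).$$
If $\phi$ is a unit vector in $\Ker D_{V}$, then $T\phi=Q\phi$, and so
$$\|Q\|^{2}\geq\langle T\phi,T\phi\rangle=\langle T^{2}\phi,\phi\rangle
\geq\lambda^{2}-\|\Omega\|-\lambda\sum_{d<k<l}\bigl|[e_{k},e_{l}]\bigr|,$$
where $\|\cdot\|$ is the operator norm. Hence $\lambda\le\Lambda$ for a constant $\Lambda>0$ independent of $V$.

It is well known that only finitely many $V$ satisfy such a bound, and here is a direct argument. Let $O$ be an open neighborhood of the identity contained in $\{\exp X:|X|\le1/(2\Lambda)\}$. If $\lambda\le\Lambda$, then $\|\pi(g)-1\|\le\frac12$ on $O$, so the character of $V$ has real part at least $\frac12$ there. Its inner product with the indicator function of $O$, for the normalized Haar measure, thus has modulus at least $\frac12\vol O$. By Bessel's inequality there are at most $4/\vol O$ such characters.
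\end{proof}

\begin{proposition}\label{index}
The kernel of $D$ is finite dimensional, and
$$\Index_{G}\dirac_{E}={\sum}_{V}\sdim\Hom_{\Hh}(V,E)\,[V]\ \in\ \SR{\sigma-\tau_{G}}{}(G).$$
The sum runs over the irreducible $(\sigma-\tau_{G})$-twisted representations and has finitely many nonzero terms.
\end{proposition}

\begin{proof}
By (\ref{eq:kernel}) and Lemma \ref{finite}, the finite dimensional subrepresentations of the Fr\'echet space $\Ker D$ span a finite dimensional subspace. This subspace is dense by the Peter--Weyl theorem, so it is all of $\Ker D$. The central circle acts on $\Gamma$ by the same scalars as on $E$, so only $(\sigma-\tau_{G})$-twisted representations occur.

By (\ref{eq:kernel}) again, the coefficient of $[V]$ in the index is $\sdim\Ker D_{V}$. The two components of the odd operator $D_{V}$ are adjoint to each other, so they have equal rank. Therefore $\sdim\Ker D_{V}=\sdim\Hom_{\Hh}(V,E)$.
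\end{proof}

\begin{remark}
Lemma \ref{finite} serves only to show that $\Ker D$ is finite dimensional. A reader who takes for granted that the index of a Dirac operator is defined may omit it.
\end{remark}

\section{Dirac induction}
\label{induction}

By Lemma \ref{center}, the previous section applies to $E=Z(M)$.

\begin{theorem}\label{general}
Let $H$ be any closed subgroup of $G$, and let $M$ be a supermodule of degree $n$ for $\Pi(T^{*}H)$. Then $j_{*}[M]$ is a finite sum, and
$$j_{*}[M]=\Thom_{G}\bigl(\Index_{G}\dirac_{Z(M)}\bigr).$$
\end{theorem}

\begin{proof}
By Proposition \ref{thom-iso}, we may use the basis $[\Thom_{G}V]$ in (\ref{eq:push}). By Lemma \ref{adjoint}, the coefficient of $[\Thom_{G}V]$ is $\sdim\Hom_{\Hh}(V,Z(M))$. By Proposition \ref{index}, this is the coefficient of $[V]$ in the index.
\end{proof}

To state Landweber's theorem, suppose that $\Ad(H)\subset\SO(\h)$, so that $\tau_{H}$ and $\Thom_{H}$ are defined, and that $n-d$ is even. The first condition holds if $H$ is connected, and the second if $H$ and $G$ have equal rank. Let $\bS=\bS_{0}\oplus\bS_{1}$ be an irreducible graded $\Cl(\p)$-module, with either of its two gradings. Its dual $\bS^{*}$ is a right $\Cl(\p)$-module.

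The periodicity map from degree $d$ to degree $n$ adjoins a factor $\bS^{*}$, as in \cite[\S 8]{L}. That is, $\Bott N=N\otimes\bS^{*}$ with the tensor product grading, where $H^{\sigma}$ and the left copy of $\Cl(\h)$ act on $N$ alone, and the right action is
\begin{equation}\label{eq:bott}
(w\otimes\xi)\,x=wx\otimes\epsilon(\xi),\qquad(w\otimes\xi)\,y=w\otimes\xi y\qquad(x\in\h,\ y\in\p).
\end{equation}

Now let $U$ be an $(i^{*}\sigma-\tau_{H})$-twisted representation of $H$. Given $[h,s]\in\Hh$, choose $t\in\Spinc(\h)$ covering $\Ad_{h}|_{\h}$. Then $r=t^{-1}s$ covers a rotation fixing $\h$ pointwise, so $r\in\Spinc(\p)$ and $s=tr=rt$. The formulas
\begin{equation}\label{eq:spinors}
[h,s](u\otimes\xi)=[h,t]u\otimes\xi r^{-1},\qquad c(y)(u\otimes\xi)=u\otimes\xi y
\end{equation}
do not depend on $t$. They describe the tensor product of $U$ with the dual spin representation, whose associated bundle is the bundle of spinors on $G/H$ with coefficients in $U$. The operator of \cite[\S 9]{L} is its Dirac operator $\dirac^{G/H}_{U}=\dirac_{U\otimes\bS^{*}}$, which takes sections with fiber $U\otimes\bS_{0}^{*}$ to sections with fiber $U\otimes\bS_{1}^{*}$.

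\begin{theorem}[Landweber]\label{main}
Induction is an additive homomorphism of the uncompleted groups,
$$j_{*}\circ\Bott:\SR{b+\sigma}{\dim H}\bigl(\Pi(T^{*}H)\bigr)\to\SR{b+\sigma}{\dim G}\bigl(\Pi(T^{*}G)\bigr).$$
Under the Thom isomorphisms it becomes Dirac induction:
$$(\Thom_{G})^{-1}\circ j_{*}\circ\Bott\circ\Thom_{H}=\Index_{G}\dirac^{G/H}_{\bullet}$$
as maps $\SR{i^{*}\sigma-\tau_{H}}{}(H)\to\SR{\sigma-\tau_{G}}{}(G)$.
\end{theorem}

\begin{proof}
The sum (\ref{eq:push}) is additive in $[M]$, and it is finite by Theorem \ref{general}. By the same theorem, it remains to show that the relative center of
$$M=\Bott\Thom_{H}U=U\otimes\Cl(\h)\otimes\bS^{*}$$
is $U\otimes\bS^{*}$ with the structure (\ref{eq:spinors}). For $w\in\Thom_{H}U$ and $x\in\h$, formula (\ref{eq:bott}) gives
$$x(w\otimes\xi)-\epsilon(w\otimes\xi)\,x=\bigl(xw-\epsilon(w)\,x\bigr)\otimes\xi.$$
So (\ref{eq:center-thom}), applied to the group $H$, shows that $Z(M)=U\otimes1\otimes\bS^{*}$. On this space $y\in\p$ acts by $\xi\mapsto\xi y$. Since $t$ is even, (\ref{eq:thom}) and (\ref{eq:bott}) give
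$$[h,s]\cdot(u\otimes1\otimes\xi)=\bigl([h,t]u\otimes t\otimes\xi\bigr)\,t^{-1}r^{-1}=[h,t]u\otimes1\otimes\xi r^{-1}.$$
These are the formulas (\ref{eq:spinors}).
\end{proof}

\begin{remark}
Two choices of $\sigma$ account for the twistings in \cite[\S 9]{L}. Complex conjugation on $\Spinc$ identifies each of $\tau_{G}$ and $\tau_{H}$ with its negative. For $\sigma=0$, the supergroups are twisted by $b$ alone, and Theorem \ref{main} concerns a map $\SR{\tau_{H}}{}(H)\to\SR{\tau_{G}}{}(G)$. For $\sigma=\tau_{G}$, it concerns the map $\SR{\tau_{H}-i^{*}\tau_{G}}{}(H)\to SR(G)$ displayed in \cite[Theorem 12]{L}, whose values are virtual representations of $G$ itself.
\end{remark}

\begin{remark}
Theorem \ref{general} requires no orientation of $\h$ or of $G/H$. It applies, for instance, to $\mathrm{O}(2)\subset\SO(3)$, where $G/H$ is the real projective plane and the twisting $\tau_{H}$ above is not defined.
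\end{remark}

\begin{thebibliography}{99}

\bibitem{ABS}
M.~F. Atiyah, R.~Bott, and A.~Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem{B}
R.~Bott, \emph{The index theorem for homogeneous differential operators}, Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 167--186.

\bibitem{BtD}
T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{FHT}
D.~S. Freed, M.~J. Hopkins, and C.~Teleman, \emph{Loop groups and twisted $K$-theory II}, J. Amer. Math. Soc. \textbf{26} (2013), 595--644; arXiv:math/0511232.

\bibitem{K}
B.~Kostant, \emph{A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. \textbf{100} (1999), 447--501.

\bibitem{L0}
G.~D. Landweber, \emph{Harmonic spinors on homogeneous spaces}, Represent. Theory \textbf{4} (2000), 466--473; arXiv:math/0005056.

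\bibitem{L}
G.~D. Landweber, \emph{Twisted representation rings and Dirac induction}, J. Pure Appl. Algebra \textbf{206} (2006), 21--54; arXiv:math/0403524. Section and theorem numbers refer to the arXiv text.

\bibitem{LS}
G.~D. Landweber and R.~Sjamaar, \emph{Character formul\ae\ and GKRS multiplets in equivariant K-theory}, Selecta Math. (N.S.) \textbf{19} (2013), 49--95; arXiv:1107.3578.

\bibitem{LM}
H.~B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton Univ. Press, 1989.

\bibitem{P}
R.~Parthasarathy, \emph{Dirac operator and the discrete series}, Ann. of Math. (2) \textbf{96} (1972), 1--30.

\bibitem{W}
C.~T.~C. Wall, \emph{Graded Brauer groups}, J. Reine Angew. Math. \textbf{213} (1964), 187--199.

\end{thebibliography}

\end{document}
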